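\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{Graded doubles and quantization of\\
all rational and quasi-trigonometric $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

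\begin{abstract}
For every rational $r$-matrix of every simple complex Lie algebra we give a
formula for a Yangian twist that quantizes it. The formula uses Weyl ordering
on a finite dimensional homogeneous space and contains no associator. We also
prove that the twist can be chosen to act in finite dimensional modules as a
polynomial times the exponential of a Cartan tensor, so that it makes sense for
all complex $\hbar$. A product formula covers all quasi-trigonometric
$r$-matrices.
\end{abstract}

\section{Introduction}

Our goal is to quantize, by explicit twists, all rational and all
quasi-trigonometric $r$-matrices of an arbitrary simple complex Lie algebra
$\g$. In the rational case we also settle the question of convergence.

Such twists are known to exist as formal power series. This follows from the
theorem of Etingof and Kazhdan \cite{EK} and its extension to classical twists
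by Halbout \cite{H}. These results rest on a Drinfeld associator and do not
express the twist through generators of the quantum group. Explicit formulas
came first for constant $r$-matrices: in \cite{D1} for the skew-symmetric ones,
and in \cite{ESS,IO} for the Belavin--Drinfeld list. With a spectral parameter,
$\mathfrak{sl}_2$ was treated in \cite{KST}. Samsonov, Stolin and Tolstoy
\cite{SST} then quantized the affine Cremmer--Gervais $r$-matrices of
$\mathfrak{sl}_N$ and the rational $r$-matrices of $\mathfrak{sl}_3$; see also
\cite{KPSST}. Later work deals with particular rational solutions for
$\mathfrak{sl}_N$, for instance \cite{LOZ,Ka}. We know of no earlier formula
that covers all rational $r$-matrices, even for $\mathfrak{sl}_N$.

Fix an invariant form on $\g$, its Casimir tensor $\Omega=\sum x_\mu\ot x^\mu$,
and a Cartan subalgebra $\h$. Write
$\CYB(X)=[X^{12},X^{13}]+[X^{12},X^{23}]+[X^{13},X^{23}]$. A solution of
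$\CYB(X)=0$ with $X(u,v)=-X^{21}(v,u)$ is called {\it rational}, respectively
{\it quasi-trigonometric}, if
\[
X=\frac{\Omega}{u-v}+p(u,v),\qquad\text{respectively}\qquad
X=\frac{v\,\Omega}{u-v}+p(u,v),
\]
with $p$ a polynomial. As usual, solutions are considered up to {\it gauge
equivalence}, that is, up to $\C[u]$-linear automorphisms of $\g[u]$. A
{\it twist} is an element $\F\equiv1\pmod\hbar$ of the completed tensor square
of a Hopf algebra, with $(\epsilon\ot\id)\F=(\id\ot\epsilon)\F=1$ and
\begin{equation}\label{cocycle}
\F^{12}(\Delta\ot\id)(\F)=\F^{23}(\id\ot\Delta)(\F).
\end{equation}
It {\it quantizes} $X$ if $\F^{21}\mathcal R\F^{-1}=1+\hbar X+O(\hbar^2)$, where
$\mathcal R$ is the universal $R$-matrix. The twists $\F$ and
$(c^{-1}\ot c^{-1})\F\Delta(c)$ are called {\it equivalent}.

There are three results. Theorem \ref{T1} gives a formula for a twist of the
Yangian quantizing any rational $r$-matrix. Theorem \ref{T2} shows that any
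rational $r$-matrix is quantized by a twist $e^{-\hbar r_0/2}\F_+$, where
$r_0\in\Lambda^2\h$ and $\F_+$ is polynomial in $\hbar,u,v$ on finite
dimensional modules. Local finiteness of this kind was proved for nilpotent
constant $r$-matrices by Etingof and Gelaki \cite{EG}; see also \cite{Ge}.
Theorem \ref{T3} quantizes all quasi-trigonometric $r$-matrices. Its formula is
that of \cite{ESS,IO}, whose extension to Kac--Moody algebras was announced in
\cite{ESS} and developed for simply laced affine types in \cite{BRT}. There we
contribute only a short proof valid in all types.

The method for rational $r$-matrices starts from Stolin's theorem \cite{S},
which places the problem inside a finite dimensional double with degrees
$0,\dots,k$. The parameter $\hbar$ has degree $-k$, and this leaves no room for
quantum corrections to Weyl ordered commutation relations. The proof borrows
two known devices: the symmetry $\hbar\to-\hbar$ in obstruction theory
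\cite{D3,DS}, and the fact that functions on a homogeneous space with
coisotropic stabilizer form a commutative algebra in the Drinfeld category
\cite{EK,LS}. An associator thus appears in the proof of Theorem \ref{T1}, but
not in its formula.

Two limitations should be stated. The formula of Theorem \ref{T1} is a series
whose coefficients are found by finite rewriting; we do not factor it into
exponentials. Also, we prove that this series itself converges only for
homogeneous $p$ (Remark \ref{hom}). In general $\F_+$ is obtained from such a
series by an equivalence that depends on an associator.

\section{A graded double and a Hopf subalgebra of the Yangian}

Each vertex of the extended Dynkin diagram defines a grading
$\g=\bigoplus_{j=-k}^k\g_j$. For a simple root, $j$ counts its multiplicity in a
root, and $k$ is its multiplicity in the highest root. For the affine vertex we
put $\g=\g_0$ and $k=1$. Let $h_0\in\h$ act on $\g_j$ by $j$, and set
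\[
\fq=\bigoplus_{j\ge0}\g_j,\qquad \fa=\fq\oplus u\g_k\subset\g[u].
\]
Equip $\g((u^{-1}))$ with the form given by the coefficient of $u^{-1}$ in
$(f,g)$, and put $\deg(\g_ju^m)=j-km$. The form pairs degree $i$ with degree
$k-i$. If $\mathbb O$ is the subalgebra of degrees $\ge0$, then
\[
\fd=\mathbb O/\mathbb O^\perp=\fd_0\oplus\dots\oplus\fd_k
\]
is a finite dimensional graded Lie algebra with a non-degenerate invariant form.
It is the direct sum of two Lagrangian subalgebras: $\fa=\g[u]\cap\mathbb O$,
and the image of $u^{-1}\g[[u^{-1}]]$.

The {\it weight} of an element is the pair formed by its $\h$-weight and its
power of $u$. We give $\hbar$ the weight $(0,1)$. The degree is a function of
the weight, and $\deg\hbar=-k$. Let $a_1,\dots,a_n$ be a basis of $\fa$ made of
weight vectors, and $b^1,\dots,b^n$ the dual basis of the second subalgebra. Put
\[
t=\sum(b^i\ot a_i+a_i\ot b^i),\qquad
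\varpi=\tfrac12\sum(b^i\ot a_i-a_i\ot b^i).
\]
Both $\hbar t$ and $\hbar\varpi$ have weight zero, $t$ is invariant, and
$\CYB(\varpi+t/2)=0$. The cobracket $\delta(f)=[f\ot1+1\ot f,\varpi]$ of $\fa$ is
\[
\delta(x)=0\quad(x\in\fq),\qquad \delta(uy)=[y\ot1,\Omega]\quad(y\in\g_k).
\]

Rational $r$-matrices correspond to Lagrangian subalgebras of $\g((u^{-1}))$
complementary to $\g[u]$ and containing some $u^{-N}\g[[u^{-1}]]$. Stolin
\cite{S} proved that, after a gauge transformation, this subalgebra lies in
$\mathbb O$ for one of the gradings above. Since
$u^{-1}\g[[u^{-1}]]\subset\mathbb O$, this means that
\[
p=\sum p^{ij}a_i\ot a_j\in\Lambda^2\fa .
\]
We then say that $X$ is in {\it normal form}. The image of the subalgebra in
$\fd$ is
\begin{equation}\label{W}
W={\rm span}\Big\{w^j=b^j+\sum_ip^{ij}a_i\Big\}.
\end{equation}
It is a Lagrangian subalgebra complementary to $\fa$, and every such subalgebra
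of $\fd$ arises in this way.

The Yangian $Y$ is topologically free over $\C[[\hbar]]$, with
$Y/\hbar Y=U(\g[u])$ and $\mathcal R=1+\hbar\Omega/(u-v)+\dots$ \cite{D2}. It is
generated by $\g$, whose elements are primitive, and by lifts $J(x)$ of $ux$ with
\begin{equation}\label{DJ}
\Delta J(x)=J(x)\ot1+1\ot J(x)+\tfrac\hbar2[x\ot1,\Omega].
\end{equation}
Among its relations are $[x,J(y)]=J([x,y])$ and
\begin{equation}\label{cubic}
[J(x),J([y,z])]+[J(y),J([z,x])]+[J(z),J([x,y])]=\hbar^2C(x,y,z),
\end{equation}
where $C$ is an equivariant map into the symmetrized cubic elements of $U(\g)$.
Let $A$ be the $\C[\hbar]$-subalgebra generated by $\fq$ and $J(\g_k)$, and let
$\hat A$ be its closure.

\begin{lemma}\label{LA}
The ordered monomials in bases of $\fq$ and $J(\g_k)$ form a $\C[\hbar]$-basis of
$A$, and $\Delta(A)\subset A\ot A$. The defining relations of $A$ are
\begin{equation}\label{rel}
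xx'-x'x=[x,x'],\quad [x,J(y)]=J([x,y]),\quad [J(y),J(y')]=\hbar^2c(y,y'),
\end{equation}
where $x,x'\in\fq$, $y,y'\in\g_k$ and $c(y,y')\in U(\fq)$. In the free algebra on
these generators, with the same coproduct, each relation is primitive modulo the
preceding families of relations.
\end{lemma}
\begin{proof}
Substituting $(y,h_0,y')$ in (\ref{cubic}) gives
$2k[J(y),J(y')]=\hbar^2C(y,h_0,y')$. The right side has degree $2k$. If three
degrees, each at most $k$, add up to $2k$, then none is negative. So it lies in
$\hbar^2U(\fq)$. For the same reason $[y\ot1,\Omega]\in\fq\ot\fq$. By (\ref{rel})
the ordered monomials span $A$, and they are independent modulo $\hbar Y$.

The last assertion is clear for the first family, and for the second it follows
from the equivariance of $\delta$. Let $\rho$ be a relation of the third family.
Modulo the first two families, $\Delta\rho-\rho\ot1-1\ot\rho$ is a combination of
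tensor products of ordered monomials, each containing at most one $J$. It
vanishes in $Y\ot Y$, where these products are independent. So it is zero.
\end{proof}

\section{Weyl quantization of a homogeneous space}

\subsection{The algebra $B$}

Let $X$ be in normal form, and let $\gr W\subset\fd$ be spanned by the components
of lowest degree of the elements of $W$. Choose homogeneous elements
$\xi_1,\dots,\xi_n$, of degrees $k_1,\dots,k_n\in[0,k]$, which form a basis of a
complement to $\gr W$. They also span a complement to $W$. Put
$S=e^{z_1\xi_1}\cdots e^{z_n\xi_n}$ and $P=\C[[z_1,\dots,z_n]]$. The linear system
\begin{equation}\label{vf}
{\rm Ad}_S\,x\equiv\sum_i(x\cdot z_i)\,\frac{\partial S}{\partial z_i}S^{-1}
\pmod{W[[z]]}
\end{equation}
determines the series $x\cdot z_i$, and hence a derivation of $P$ for each
$x\in\fd$. These are the vector fields of $\fd$ on the formal homogeneous space
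with stabilizer $W$. We set
\[
\{f,g\}=\sum_i(b^i\cdot f)(a_i\cdot g).
\]

Let $\mathcal T$ be the algebra of power series in non-commuting variables
$Z_1,\dots,Z_n$ and the central variable $\hbar$. Let
$\Sym:P[[\hbar]]\to\mathcal T$ send a monomial to the average of all its
orderings. Define $B$ as the quotient of $\mathcal T$ by the closed ideal of the
relations
\begin{equation}\label{B}
Z_iZ_j-Z_jZ_i=\hbar\,\Sym\{z_i,z_j\}.
\end{equation}

\begin{proposition}\label{P}
The map $\Sym:P[[\hbar]]\to B$ is an isomorphism of topological
$\C[[\hbar]]$-modules. The algebra $\hat A$ acts on $B$ by continuous operators,
with
\begin{equation}\label{act}
\begin{aligned}
&x(Z_i)=\Sym(x\cdot z_i),\qquad J(y)(Z_i)=\Sym\big((uy)\cdot z_i\big),\\
&x(fg)=x(f)g+f\,x(g),\\
&J(y)(fg)=J(y)(f)\,g+f\,J(y)(g)+\tfrac\hbar2\sum_\mu[y,x_\mu](f)\;x^\mu(g)
\end{aligned}
\end{equation}
for $x\in\fq$ and $y\in\g_k$.
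\end{proposition}

The rest of this section proves the proposition.

\subsection{An auxiliary twist}

Write $U=U(\fd)$, and let $\Delta_0$ be its usual coproduct. We use two results of
Drinfeld.

First, the normalized cobar complex of $(U,\Delta_0)$ has cohomology
$\Lambda\fd$. If $\psi\in U^{\ot m}$ is a cocycle, then its alternating sum
$\Alt\psi$ over $S_m$ lies in $\Lambda^m\fd$, and it vanishes exactly when $\psi$
is a coboundary \cite{D3}.

Second, there is an even associator \cite{D4}. This is a series
\[
\Phi=1+\tfrac{\hbar^2}{24}[t^{12},t^{23}]+\dots
\]
in $\hbar t^{12}$ and $\hbar t^{23}$ which is even in $\hbar$ and satisfies the
pentagon equation, the counit conditions and $\Phi^{321}=\Phi^{-1}$.

Let $\theta$ be the automorphism of $U^{\ot m}[[\hbar]]$ that reverses the order of
the tensor factors and sends $\hbar$ to $-\hbar$.

\begin{lemma}\label{LG}
There is $G=1+\frac\hbar2\varpi+\hbar^2G_2+\dots\in U^{\ot2}[[\hbar]]$ of weight
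zero, satisfying the counit conditions, such that $\theta G=G$ and
\begin{equation}\label{G}
(\id\ot\Delta_0)(G)\,G^{23}=\Phi\,(\Delta_0\ot\id)(G)\,G^{12}.
\end{equation}
\end{lemma}
\begin{proof}
The element $1+\frac\hbar2\varpi$ solves (\ref{G}) modulo $\hbar^2$. Suppose that
$G$ has the other properties and solves (\ref{G}) modulo $\hbar^m$. Put
\[
\Psi=\big((\id\ot\Delta_0)(G)G^{23}\big)^{-1}\Phi\,(\Delta_0\ot\id)(G)G^{12}
=1+\hbar^m\psi+\dots
\]
This is a twisted associator, so its pentagon equation shows that $\psi$ is a
cocycle. Since $\theta\Psi=\Psi^{-1}$, we have $(-1)^m\psi^{321}=-\psi$.

We claim that $\Alt\psi=0$. For odd $m$ this follows from the last identity. For
$m\ge4$ it holds because $\psi$ has degree $mk$, while $\Lambda^3\fd$ has degrees
at most $3k$. For $m=2$ we have
\[
\psi=\tfrac1{24}[t^{12},t^{23}]+\tfrac14\big((\varpi^{13}+\varpi^{23})\varpi^{12}
-(\varpi^{12}+\varpi^{13})\varpi^{23}\big).
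\]
So $\Alt\psi=\frac14[t^{12},t^{23}]-\CYB(\varpi)=-\CYB(\varpi+t/2)=0$.

Hence $\psi=(\id\ot\Delta_0)\chi+\chi^{23}-(\Delta_0\ot\id)\chi-\chi^{12}$ for some
normalized $\chi$ of the same weight. The element $(-1)^m\chi^{21}$ solves the
same equation. Averaging the two, we may assume that $\hbar^m\chi$ is
$\theta$-invariant. Then $G+\hbar^m\chi$ solves (\ref{G}) modulo $\hbar^{m+1}$.
\end{proof}

Since $\Phi$ is invariant, $\Delta_G=G^{-1}\Delta_0(\cdot)G$ is a coassociative
coproduct on $U[[\hbar]]$.

\begin{lemma}\label{Li}
There is a weight preserving bialgebra homomorphism
$\iota:\hat A\to(U[[\hbar]],\Delta_G)$ with
\[
\iota(x)\in x+\hbar^2U[[\hbar^2]],\qquad \iota(J(y))\in uy+\hbar^2U[[\hbar^2]].
\]
\end{lemma}
\begin{proof}
For each basis vector $f$ of $\fq$, and afterwards of $u\g_k$, we construct a lift
$\tilde f\in f+\hbar^2U[[\hbar^2]]$ of the same weight such that
\[
E=\Delta_G\tilde f-\tilde f\ot1-1\ot\tilde f-\tfrac\hbar2\tilde\delta(f)
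\]
vanishes. Here $\tilde\delta(f)$ is obtained from $\delta(f)\in\Lambda^2\fq$ by
lifting both factors.

For $\tilde f=f$ we have $E=O(\hbar^2)$. Suppose $E=\hbar^me+\dots$ with $m\ge2$.
Coassociativity shows that $e$ is a cocycle, and $\theta E=E$ gives
$e^{21}=(-1)^me$. If $m$ is odd, then $e\in\Lambda^2\fd$ has degree at least $3k$,
so $e=0$. If $m$ is even, then $e=\Delta_0\chi-\chi\ot1-1\ot\chi$, and we replace
$\tilde f$ by $\tilde f-\hbar^m\chi$. This gives the lifts.

Now evaluate the three families (\ref{rel}) on the lifts, one after another. By
Lemma \ref{LA} each value is primitive. It is also even in $\hbar$, zero modulo
$\hbar$, and homogeneous of non-negative degree. If it were non-zero, its leading
term would be $\hbar^mz$ with $z\in\fd$, $m\ge2$ and $\deg z\ge2k$. This is
impossible.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

Let $M=U/WU$. It is a coalgebra and a right $U$-module, with basis given by the
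ordered monomials $\xi^\beta$. The map $f\mapsto f(S)$ identifies the algebra
$M^*$ with $P$. It carries the action $(xf)(m)=f(mx)$ to the action (\ref{vf}).

Let $P_m\subset P$ consist of the series whose monomials $z^\beta$ all satisfy
$\sum k_i\beta_i\le m$. We claim that $P_m$ is the annihilator of $U_{>m}$, the
part of $U$ of degree $>m$. Choose a basis of $W$ whose lowest components form a
basis of $\gr W$. The products (ordered monomial in this basis)$\,\cdot\,\xi^\beta$
form a basis of $U$, and so do their lowest components. Hence $U_{>m}$ is spanned
by the products whose lowest component has degree $>m$, and the claim follows.
Consequently
\begin{equation}\label{filt}
U_i\cdot P_m\subset P_{m-i},\qquad P_mP_{m'}\subset P_{m+m'},\qquad
P_m=0\ \text{ for } m<0 .
\end{equation}

Let ${\rm m}$ denote multiplication in $P$. Since $W$ is Lagrangian,
$t\in W\ot\fd+\fd\ot W$. Since $t$ is invariant, for $x\in U$ we get
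\[
{\rm m}\big(t(f\ot g)\big)(x)=(f\ot g)(\Delta_0(x)t)=(f\ot g)(t\Delta_0(x))=0 .
\]
Thus ${\rm m}\circ t=0$. It follows that $\{f,g\}={\rm m}(\varpi(f\ot g))$, and
that the triple product is unchanged by composition with $\Phi$. By (\ref{G}) the
product
\[
f\star g={\rm m}\big(G(f\ot g)\big)
\]
is therefore associative. The algebra $Q=(P[[\hbar]],\star)$ is a module algebra
over $(U[[\hbar]],\Delta_G)$, and hence over $\hat A$.

Modulo $\hbar^N$, a $\star$-product of any number of the $z_i$ involves a number
of vector fields bounded in terms of $N$. So long products tend to zero, and
$Z_i\mapsto z_i$ defines a continuous homomorphism $\pi:\mathcal T\to Q$. The
coefficient $G_r$ of $\hbar^r$ in $G$ has degree $rk$, and $z_i\in P_k$. So
(\ref{filt}) gives three exact identities.

(a) $z_i\star z_j-z_j\star z_i=\hbar\{z_i,z_j\}$, and $\{z_i,z_j\}\in P_k$. Indeed,
$G_2$ is symmetric, and for $r\ge3$ the contribution of $G_r$ lies in
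$P_{2k-rk}=0$.

(b) $\pi(\Sym f)=f$ for $f\in P_k$. Indeed, for a monomial in $P_k$ the term of
order $\hbar$ cancels under symmetrization, and for $r\ge2$ the term of order
$\hbar^r$ lies in $P_{k-rk}=0$.

(c) $\iota(x)z_i=x\cdot z_i$ and $\iota(J(y))z_i=(uy)\cdot z_i$, and these series lie
in $P_k$. Indeed, the corrections in Lemma \ref{Li} have coefficients of degree at
least $2k$.

By (a) and (b), $\pi$ factors through $B$. The composite $P[[\hbar]]\to B\to Q$ is
the identity modulo $\hbar$, so it is bijective. The first arrow is surjective,
because (\ref{B}) allows us to symmetrize any series at the cost of terms
divisible by $\hbar$. Hence both arrows are bijective. They are homeomorphisms,
since they are continuous and all three spaces are linearly compact. Finally, (b),
(c) and (\ref{DJ}) show that the action on $Q$ becomes (\ref{act}) on $B$. \qed

\section{From the algebra $B$ to Yangian twists}

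\subsection{The formula}

Put $Z^\beta=\Sym z^\beta\in B$, and let $\langle\,\cdot\,\rangle:B\to\C[[\hbar]]$ be
the coefficient of $Z^0=1$ in this basis. It is computed as follows. A word in the
$Z_i$ differs from its symmetrization by terms containing a commutator. Replace
each commutator using (\ref{B}), and repeat. Every step produces a factor $\hbar$
and removes at most two letters. So only words of length at most $2N$ contribute
to the coefficient of $\hbar^N$, which is found in finitely many steps.

Define $\varepsilon_\beta\in\hat A$ by
\begin{equation}\label{eps}
\langle\varepsilon_\beta(Z^\gamma)\rangle=\delta_{\beta\gamma}.
\end{equation}
In the basis $e_\alpha$ of Lemma \ref{LA}, the coefficients of the
$\varepsilon_\beta$ form the inverse of the matrix
$\langle e_\alpha(Z^\gamma)\rangle$. This matrix is computed from (\ref{act}), and
it is block triangular modulo $\hbar$.

\begin{theorem}\label{T1}
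Let $\g$ be any simple complex Lie algebra, and let $X=\Omega/(u-v)+p$ be any
rational $r$-matrix in normal form. Then (\ref{eps}) has a unique solution, and
\begin{equation}\label{F}
\F=\sum_{\beta,\gamma}\langle Z^\beta Z^\gamma\rangle\;
\varepsilon_\beta\ot\varepsilon_\gamma
\end{equation}
is a twist of the Yangian which quantizes $X$. Up to equivalence it does not depend
on the choice of the $\xi_i$.
\end{theorem}
\begin{proof}
Identify $B$ with $Q$. The continuous $\C[[\hbar]]$-linear functionals on $Q$ form
the space $M[[\hbar]]$. Call such a functional $\varphi$ {\it admissible} if
$\varphi(1)=1$ and $\varphi$ is congruent modulo $\hbar$ to
$\varphi_0:f\mapsto f(0)$. For admissible $\varphi$, the map
\[
\hat A\to M[[\hbar]],\qquad e\mapsto\varphi\circ e,
\]
reduces modulo $\hbar$ to $U(\fa)\to U/WU$. The latter is bijective because
$\fd=W\oplus\fa$. So the map and its tensor powers are bijective. In particular
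(\ref{eps}) has a unique solution, and there is a unique $\F_\varphi$ with
\begin{equation}\label{Fphi}
\varphi(f\star g)=(\varphi\ot\varphi)\big(\F_\varphi(f\ot g)\big).
\end{equation}
Applying (\ref{Fphi}) twice, we find
\begin{align*}
\varphi((f\star g)\star l)&=\varphi^{\ot3}
\big(\F_\varphi^{12}(\Delta\ot\id)(\F_\varphi)(f\ot g\ot l)\big),\\
\varphi(f\star(g\star l))&=\varphi^{\ot3}
\big(\F_\varphi^{23}(\id\ot\Delta)(\F_\varphi)(f\ot g\ot l)\big).
\end{align*}
So associativity gives (\ref{cocycle}). The counit conditions follow from
$\varphi(1)=1$.

Any other admissible functional has the form $\varphi\circ c$ with
$c\in1+\hbar\hat A$. By (\ref{Fphi}) its twist is
$(c^{-1}\ot c^{-1})\F_\varphi\Delta(c)$. As $Q$ does not depend on the $\xi_i$, this
proves the last assertion.

For $\varphi=\langle\,\cdot\,\rangle$, evaluating (\ref{Fphi}) on
$Z^\beta\ot Z^\gamma$ gives (\ref{F}). This functional agrees with $\varphi_0$ modulo
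$\hbar^2$. Since $(w^j\cdot f)(0)=0$, formula (\ref{W}) gives
\[
\{f,g\}(0)=-\sum p^{ij}(a_i\cdot f)(0)\,(a_j\cdot g)(0).
\]
Hence both $\F$ and $\F_{\varphi_0}$ equal $1-\frac\hbar2p+O(\hbar^2)$, and so they
quantize $X$.
\end{proof}

\subsection{An example}

Let $k=1$ and $\g_1\ne0$. Let $\kappa\in\g$ be such that the form
$(\kappa,[\cdot,\cdot])$ is non-degenerate on $\fq$. Write $x\mapsto\bar x$ for the
natural isomorphism of $\g$ with $\fd_0=u^{-1}\g_{-1}\oplus\g_0\oplus u\g_1$. Then
\[
W=\{\bar x-u^{-1}\overline{[\kappa,x]}:x\in\g\}
\]
is a Lagrangian subalgebra complementary to $\fa$. Here $P$ is the algebra of formal
functions on $\g$ at the point $\kappa$. On the linear functions $z_y=(y,\cdot)$ we
have $\bar x\cdot z_y=z_{[x,y]}$ and $(u^{-1}\bar x)\cdot z_y=(x,y)$. Thus $B$ is a
completion of the algebra with relations
\[
[Z_x,Z_y]=\hbar Z_{[x,y]}\quad(x,y\in\fq),\qquad Z_x\ \text{central}\quad(x\in\g_{-1}).
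\]
The action of $\g_0$ is the adjoint one. For $x\in\g_1$ we have $x(Z_y)=(x,y)$ and
$J(x)(Z_y)=Z_{[x,y]}$.

For $\mathfrak{sl}_2$, with $(e,f)=1$ and $\kappa=f$, we get
$p=\frac12(ue\ot h-h\ot ve)$, and the twist can be summed. Take the admissible
functional $\varphi(Z_h^bZ_e^aZ_f^c)=\delta_{b0}\delta_{c0}$, and put
\[
\varphi^{(a)}(g)=\varphi(Z_e^ag),\qquad
K_a=1+\hbar J(e)+\hbar^2(\tfrac12h+2a)e .
\]
Then $\varphi^{(a+1)}=\varphi^{(a)}\circ K_a$. Indeed, on the subalgebra generated by
$Z_h$ and $Z_e$, the element $e$ acts by zero and $\hbar J(e)$ acts by $\ad Z_e$. So
both sides send $Z_h^bZ_e^{a'}$ to $(-2\hbar(a+1))^b$. Moreover,
$K_a(Z_fg)\equiv\hbar(Z_h+2\hbar a)g$ modulo $Z_fB$, and $\varphi^{(a)}$ vanishes on
this element. Since $h(Z_e^a)=2aZ_e^a$, we obtain
\[
\F_\varphi=\big(1\ot K_0K_1\cdots K_{a-1}\big)\big|_{a=\frac12h\ot1}.
\]
The substitution makes sense because each coefficient of the product is a polynomial
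in $a$. This $r$-matrix was first quantized in \cite{KST}.

\section{Cartan part of a rational $r$-matrix and convergence}

We first prove a Jordan decomposition. The {\it support} of a skew-symmetric tensor
$r$ is the smallest subspace $\mathfrak l$ with $r\in\Lambda^2\mathfrak l$. The
{\it $\lambda$-weight} of an element is its eigenvalue under $\ad\lambda$.

\begin{lemma}\label{LJ}
Every rational $r$-matrix is gauge equivalent to one in normal form with
$p=r_0+p_+$, where
\begin{enumerate}
\item $r_0\in\Lambda^2\h$, and $p_+$ is invariant under the support $\ft$ of $r_0$;
\item for some integral coweight $\lambda\in\h$, all components of $p_+$ have
positive $\lambda$-weight;
\item $\Omega/(u-v)+p_+$ is a rational $r$-matrix.
\end{enumerate}
\end{lemma}
\begin{proof}
{\it Step 1.} Let $\mathfrak m\supset\h$ be a Levi subalgebra of $\g$, and let
$r\in\Lambda^2\mathfrak m$ satisfy $\CYB(r)=0$. We claim that, after conjugation by
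the group of $\mathfrak m$, the tensor $r$ is an element of $\Lambda^2\h$ plus terms
of positive weight for some integral coweight $\mu$. We use induction on
$\dim\mathfrak m$. Recall that the support $\mathfrak l$ of $r$ is a subalgebra, on
which $r^{-1}$ is a non-degenerate 2-cocycle.

Suppose $\mathfrak l$ lies in a proper parabolic subalgebra of $\mathfrak m$. After
conjugation this parabolic is defined by a coweight $\mu_1\in\h$. The component of $r$
of $\mu_1$-weight zero is a solution in a smaller Levi subalgebra, and the other
components have positive weight. Induction gives a coweight $\mu_2$, and we take
$\mu=N\mu_1+\mu_2$ with $N$ large.

Otherwise the projection of $\mathfrak l$ to $[\mathfrak m,\mathfrak m]$ is semisimple,
since a subalgebra with non-zero radical lies in a proper parabolic. Then
$\mathfrak l=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and
$\mathfrak z$ central in $\mathfrak m$. These summands are orthogonal for any
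2-cocycle. On $\mathfrak s$ the cocycle is a coboundary, so it is degenerate unless
$\mathfrak s=0$. Thus $r\in\Lambda^2\mathfrak z\subset\Lambda^2\h$, and the claim holds.

Now take $X$ in normal form. The component of $p$ of $h_0$-weight zero lies in
$\Lambda^2\g_0$ and solves the constant equation. The other components have positive
$h_0$-weight. The claim for $\g_0$ gives $p=r_0+p_+$ with property 2, where
$\lambda=Nh_0+\mu$.

{\it Step 2.} Let $W_0$ correspond to $X_0=\Omega/(u-v)+r_0$. Identify $\Lambda\fa$
with the Chevalley--Eilenberg complex of $W_0$, with differential $\partial$. Up to
non-zero constants, $\partial\xi=[\xi\ot1+1\ot\xi,X_0]$ for $\xi\in\fa$, and the
equation $\CYB(X_0+p_+)=0$ reads $\partial p_+=\CYB(p_+)$ \cite{KS}.

The differential preserves $\h$-weights. For each $h\in\ft$, the subalgebra $W_0$
contains an element $h+u^{-1}h'$ with $h'\in\h$. On the part of $\Lambda\fa$ of
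$\h$-weight $\nu$, this element acts as $\nu(h)$ plus a nilpotent operator. By
Cartan's homotopy formula this part is acyclic whenever $\nu|_\ft\ne0$.

Among the components $p_\nu$ of $p_+$ with $\nu|_\ft\ne0$, take one with $\nu(\lambda)$
minimal. The $\nu$-component of $\CYB(p_+)$ involves only components of smaller
$\lambda$-weight. These are $\ft$-invariant, so it vanishes. Hence $\partial p_\nu=0$,
and $p_\nu=\partial\xi$ for some $\xi\in\fa$ of $\h$-weight $\nu$. The gauge
transformation $e^{c\,\ad\xi}$, for a suitable constant $c$, preserves the normal form
and removes $p_\nu$. Apart from this it changes only components of larger
$\lambda$-weight. As $\Lambda^2\fa$ has finitely many weights, finitely many such steps
give property 1.

{\it Step 3.} The tensor $X_+=\Omega/(u-v)+p_+$ is now $\ft$-invariant. So the mixed
terms in $\CYB(X_++r_0)$ cancel, and $\CYB(X_+)=0$.
\end{proof}

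\begin{theorem}\label{T2}
Let $X=\Omega/(u-v)+r_0+p_+$ be as in Lemma \ref{LJ}. The twist (\ref{F}) of
$\Omega/(u-v)+p_+$ is equivalent to a $\ft$-invariant twist
\[
\F_+=1+\sum_{m\ge1}\F^{[m]},
\]
where $\F^{[m]}$ has $\lambda$-weight $m$ and lies in the uncompleted tensor square
$A\ot_{\C[\hbar]}A$. The element $e^{-\hbar r_0/2}\F_+$ is a twist which quantizes $X$.
For every complex value of $\hbar$ it defines invertible operators satisfying
(\ref{cocycle}) on tensor products of finite dimensional Yangian modules.
\end{theorem}
\begin{proof}
Apply Sections 3 and 4 to $p_+$, and put $\F_+=\F_{\varphi_0}$. By the proof of Theorem
\ref{T1}, it is equivalent to (\ref{F}). Let ${\rm pr}:U\to U(\fa)$ be the projection
along $WU$, and put $\Pi={\rm pr}\circ\iota:\hat A\to U(\fa)[[\hbar]]$. Equation
(\ref{Fphi}) says that
\begin{equation}\label{Fplus}
\F_+=(\Pi^{-1}\ot\Pi^{-1})({\rm pr}\ot{\rm pr})(G).
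\end{equation}
Since $W$ is $\ft$-stable, all maps here commute with $\ad\ft$. So $\F_+$ is
$\ft$-invariant.

For an element of weight $(\nu,d)$ put $\ord=3\nu(\lambda)-d$. In particular
$\ord\hbar=-1$. We have $d\le2$ in $\Lambda^2\fa$, so every component of $p_+$ has order
at least $1$. On the other hand $b^j\ot a_j$ has order $1$. Hence $\ord a_i\ge\ord b^j$
whenever $a_i$ occurs in $w^j$.

It follows that ${\rm pr}$ does not decrease the order. Indeed, write monomials with the
$b$'s on the left. Modulo $WU$, a leading $b^j$ may be replaced by $-\sum_ip_+^{ij}a_i$,
which does not decrease the order. Reordering preserves weights, and it gives monomials
that are shorter or contain fewer $b$'s. So induction applies.

Thus $\Pi$ does not decrease the order. Modulo $\hbar$ it is the identity in the bases of
ordered monomials, so $\Pi^{-1}$ is given by a geometric series and does not decrease the
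order either. Since $G$ has order zero, (\ref{Fplus}) contains only terms of non-negative
order. In other words, a term of $\lambda$-weight $m$ contains at most the power
$\hbar^{3m}$. Each power of $\hbar$ carries finitely many monomials, so $\F_+$ has the
stated form.

The elements of $\ft$ remain primitive after twisting by $\F_+$. Therefore
$e^{-\hbar r_0/2}$ is a twist for the new coproduct. The product $e^{-\hbar r_0/2}\F_+$ is
then a twist of $Y$, equal to $1-\frac\hbar2(r_0+p_+)+O(\hbar^2)$.

Finally, $\lambda$ has finitely many eigenvalues on a tensor product of finite dimensional
modules. So $\F^{[m]}$ acts there by zero for large $m$, and $\F_+$ acts unipotently. In
each $\lambda$-weight, equation (\ref{cocycle}) for $\F_+$ is polynomial in $\hbar$, so it
can be specialized.
\end{proof}

Let $V$ be an irreducible finite dimensional module over the Yangian with $\hbar=1$. The
substitution $J(x)\mapsto\hbar J(x)+ux$ makes it a module $V(u)$ for any value of $\hbar$.
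Up to a scalar factor, $\mathcal R$ acts on $V(u)\ot V(v)$ as $R_V((u-v)/\hbar)$, where
$R_V(z)=1+\Omega/z+\dots$ is a rational function \cite{D2,GTW}. By Theorem \ref{T2}, the
element $\F_+$ and its inverse act there by polynomials in $u,v,\hbar$. Twisting $R_V$
gives the following.

\begin{cor}
For every rational $r$-matrix $X$, taken in the gauge of Lemma \ref{LJ}, and every such
$V$, the function
\[
e^{\hbar r_0/2}\;\Big[\F_+^{21}\,R_V\Big(\frac{u-v}\hbar\Big)\,\F_+^{-1}\Big]\;
e^{\hbar r_0/2}=1+\hbar X+O(\hbar^2)
\]
solves the quantum Yang--Baxter equation. The factor in brackets is rational in $u$, $v$
and $\hbar$.
\end{cor}

\begin{remark}\label{hom}
Suppose $p$ is homogeneous, in the sense that for some $\lambda\in\h$ each of its
components, of weight $(\nu,d)$, satisfies $\nu(\lambda)=d+1$. Then $W$ is graded by
$\nu(\lambda)-d$, and the $\xi_i$ can be chosen homogeneous for this grading too. Formulas
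(\ref{B}), (\ref{act}) and (\ref{eps}) respect it. So a term of (\ref{F}) containing
$\hbar^m$ has $\lambda$-weight at least $m$. In this case the series (\ref{F}) itself is
polynomial on finite dimensional modules.
\end{remark}

\section{Affine Belavin--Drinfeld twists}

Let $\alpha_0,\dots,\alpha_\ell$ be the affine simple roots, with Chevalley generators
normalized by $(e_i,f_i)=1$. Here $e_0$ is $u$ times a lowest root vector. Let $\Omega_0$
be the Cartan part of $\Omega$. Consider the following data:
\begin{itemize}
\item subsets $\Gamma_1\subset\{1,\dots,\ell\}$ and $\Gamma_2\subset\{0,\dots,\ell\}$;
\item an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ such that $\tau^{L+1}$ is nowhere
defined, for some $L$;
\item $r_0\in\h\ot\h$ with $r_0+r_0^{21}=\Omega_0$ and
\begin{equation}\label{BD}
(\alpha_{\tau i}\ot\id+\id\ot\alpha_i)(r_0)=0\qquad(i\in\Gamma_1).
\end{equation}
\end{itemize}
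Let $T$ be the endomorphism of the positive nilpotent subalgebra that sends $e_i$ to
$e_{\tau i}$ for $i\in\Gamma_1$, and the other $e_i$ to zero. By the classification in
\cite{AM} (see also \cite{PS}), every quasi-trigonometric $r$-matrix is gauge equivalent to
\begin{equation}\label{qt}
\frac{v\,\Omega}{u-v}+r_0+\sum_{\alpha>0}f_\alpha\ot e_\alpha+
\sum_{m=1}^L\sum_{\alpha>0}\big(f_\alpha\ot T^me_\alpha-T^me_\alpha\ot f_\alpha\big)
\end{equation}
for some such data. The sums run over the positive roots of $\g$, with
$(e_\alpha,f_\alpha)=1$. The affine Cremmer--Gervais $r$-matrices of \cite{SST} belong to
$\mathfrak{sl}_N$ and the shift $\tau i=i+1\pmod N$.

Put $q=e^{\hbar/2}$, and let $h_i\in\h$ be dual to $\alpha_i|_\h$. In the quantum loop
algebra we take $[e_i,f_j]=\delta_{ij}(q^{h_i}-q^{-h_i})/(q-q^{-1})$ and
\[
\Delta e_i=e_i\ot1+q^{h_i}\ot e_i,\qquad \Delta f_i=f_i\ot q^{-h_i}+1\ot f_i .
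\]
The subalgebra $U_q(\g[u])$ is generated by $\h$, all $e_i$, and the $f_i$ with $i\ne0$.
The universal $R$-matrix is $q^{\Omega_0}\sum_\beta\Theta^0_\beta$. Here $\Theta^0_\beta$
is the canonical element of the Drinfeld pairing between the components of weights
$-\beta$ and $\beta$ of the algebras generated by the $f_i$ and by the $e_i$. Its classical
limit is (\ref{qt}) with $\Gamma_1=\emptyset$ and $r_0=\Omega_0/2$.

Set $s=r_0-\Omega_0/2$ and $\sigma_\beta=(\beta\ot\id)(s)$. Twisting by $q^{-s}$ gives a
coproduct $\Delta_s$ with $R$-matrix $q^{2r_0}\Theta$, where $\Theta=\sum\Theta_\beta$. The
element $\Theta_\beta$ is obtained from $\Theta^0_\beta$ by
$y\ot x\mapsto yq^{\sigma_\beta}\ot q^{\sigma_\beta}x$. So its two factors lie in the
algebras generated by $F_i=f_iq^{\sigma_{\alpha_i}}$ and by $E_i=q^{\sigma_{\alpha_i}}e_i$.

Condition (\ref{BD}) implies that $\tau$ preserves $s$, viewed as a form on the roots of
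$\Gamma_1$. It also preserves the scalar product. Hence it preserves the Serre relations of
the $E_i$ and the $F_i$, and the pairing. So there are endomorphisms
$T:E_i\mapsto E_{\tau i}$ and $T':F_{\tau i}\mapsto F_i$, zero on the other generators, with
\begin{equation}\label{TT}
(T'\ot\id)\Theta_{\tau\beta}=(\id\ot T)\Theta_\beta
\end{equation}
for $\beta$ supported on $\Gamma_1$. Put
\[
\Theta^{(m)}=(\id\ot T^m)\Theta=(T'^m\ot\id)\Theta .
\]
For $m\ge1$ only roots supported on $\Gamma_1$ contribute. So $\Theta^{(m)}$ is a finite
product of $q$-exponentials, and it does not involve $f_0$.

\begin{theorem}\label{th:qt}\label{T3}
For every simple $\g$, the element
\[
\F=\big(\Theta^{(1)}\Theta^{(2)}\cdots\Theta^{(L)}\big)^{-1}q^{-s}
\]
is a twist of $U_q(\g[u])$ which quantizes the $r$-matrix (\ref{qt}).
\end{theorem}
\begin{proof}
Put $k_\beta=q^{2(\beta\ot\id)r_0}$ and $l_\beta=q^{-2(\id\ot\beta)r_0}$. By (\ref{BD}) we
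have $k_{\tau\beta}=l_\beta$. Let $\mathcal K$ and $\mathcal L$ be obtained from
$\sum\Theta_\beta^{13}$ by inserting $k_\beta$, respectively $l_\beta$, in the middle factor.
After the Cartan factors are cancelled, the quasi-triangularity axioms and the Yang--Baxter
equation for $q^{2r_0}\Theta$ become
\[
(\Delta_s\ot\id)\Theta=\mathcal L\,\Theta^{23},\quad
(\id\ot\Delta_s)\Theta=\mathcal K\,\Theta^{12},\quad
\Theta^{12}\mathcal L\,\Theta^{23}=\Theta^{23}\mathcal K\,\Theta^{12}.
\]
Write $\mathcal L_{ij}=(T'^i\ot\id\ot T^j)\mathcal L$, and define $\mathcal K_{ij}$ in the same
way. By (\ref{TT}), $\mathcal K_{ij}=\mathcal L_{i-1,j+1}$ for $i\ge1$, and
$\mathcal L_{ij}=1$ for $i+j>L$. With $A_i=(\Theta^{(i)})^{12}$ and $B_j=(\Theta^{(j)})^{23}$
we obtain
\[
(\Delta_s\ot\id)\Theta^{(j)}=\mathcal L_{0j}B_j,\qquad
(\id\ot\Delta_s)\Theta^{(i)}=\mathcal L_{i-1,1}A_i,
\]
\[
B_j\,\mathcal L_{i-1,j+1}\,A_i=A_i\,\mathcal L_{ij}\,B_j .
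\]
Let $S_i=\mathcal L_{i1}B_1\mathcal L_{i2}B_2\cdots\mathcal L_{iL}B_L$. Using the last relation
for $j=L,\dots,1$, we move $A_i$ to the left and find
\[
S_{i-1}A_i=\mathcal L_{i-1,1}A_i\,S_i .
\]
For $\mathcal G=\Theta^{(1)}\cdots\Theta^{(L)}$ we have $S_0=(\Delta_s\ot\id)\mathcal G$ and
$S_L=\mathcal G^{23}$. Therefore
\[
(\Delta_s\ot\id)(\mathcal G)\,\mathcal G^{12}=S_0A_1\cdots A_L=
(\id\ot\Delta_s)(\mathcal G)\,\mathcal G^{23}.
\]
Thus $\mathcal G^{-1}$ is a twist for $\Delta_s$, and $\F$ is a twist for $\Delta$. Finally,
$\Theta^{(m)}=1+\hbar\sum_\alpha f_\alpha\ot T^me_\alpha+O(\hbar^2)$, which gives the classical
limit (\ref{qt}).
\end{proof}

\end{document}
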